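\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\lie}{\mathcal{L}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Necks and degenerations of $G_2$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a complete manifold with holonomy contained in $G_2$, $Spin(7)$ or $SU(m)$ contains one ball close enough to a cylinder over a closed manifold. We prove that it is either locally a product, or consists of a neck with exponentially small error and one or two caps of uniformly bounded diameter. No hypothesis is made on its curvature, volume or topology away from that ball. It follows that the asymptotically cylindrical $G_2$-manifolds with cross-section in a compact family form a precompact set, and that the boundary map on their moduli space fails to be proper only through non-collapsed singular limits. We also show that on a compact $G_2$-manifold a suitable continuity method can only stop at such a limit, with smooth convergence on an open set of full measure.
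\end{abstract}

\maketitle

\section{Introduction}

The local deformation theory of $G_2$-manifolds is well understood. Joyce \cite{joyce00} showed that the moduli space of torsion-free $G_2$-structures on a compact manifold is locally diffeomorphic to $H^3$. Nordstr\"om \cite{nordstrom08} showed that the moduli space $\mathcal{M}_+$ of exponentially asymptotically cylindrical (EAC) ones is smooth too, and that the boundary map $B$ to the moduli space of Calabi-Yau structures on the cross-section is a submersion onto its image. These are openness statements. As \cite{nordstrom08} points out, they leave the global behaviour of $\mathcal{M}_+$ and of the image of $B$ undetermined. In Calabi-Yau geometry the corresponding closedness comes from Yau's estimates, which have no counterpart for $G_2$. In this paper we prove closedness up to the formation of non-collapsed singularities.

The main result is theorem \ref{neckthm}. It says that one almost cylindrical ball determines the large-scale shape of a complete manifold with special holonomy. Unless the manifold is locally a product, the ball extends to a neck whose cross-section is constant up to an exponentially small error. In each direction the neck either continues for ever or is closed off by a cap of bounded diameter. This is a converse to the neck-stretching constructions of Kovalev \cite{kovalev03} and Nordstr\"om \cite{nordstrom09}, see corollary \ref{gluecor}.

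The constants depend only on the model cross-section, so the theorem is an \emph{a priori} estimate for all EAC $G_2$-manifolds with a given boundary at infinity, whatever their topology and periods. Theorem \ref{eacthm} states the resulting compactness. By corollary \ref{imagecor}, a Calabi-Yau structure in the closure of the image of $B$ either lies in the image or bounds a singular $G_2$-space.

On a compact manifold there is no boundary to hold fixed, and we use the $L^2$-metric on the moduli space instead. Theorem \ref{pathcvgthm} shows that a path of Ricci-flat metrics of finite length converges smoothly on an open set of full measure, and identifies that set with the regular part of the Gromov-Hausdorff limit. Theorem \ref{periodthm} applies this to a combination of $[\varphi]$ and $[*\varphi]$ whose prescription makes the length automatically finite. In particular, on a component of the moduli space without singular degenerations, the period map is an embedding with convex image.

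The results closest to theorem \ref{neckthm} concern behaviour at infinity. Haskins, Hein and Nordstr\"om \cite{hhn15} describe the structure of EAC Calabi-Yau manifolds. Yan and Zhu \cite{yanzhu1,yanzhu2} prove uniqueness of the asymptotic cylinder, and rates of convergence, for non-collapsed Ricci-flat manifolds that are assumed to have linear volume growth and a smooth cylindrical limit. In dimension $4$, necks in hyperk\"ahler manifolds are analysed by Chen and Chen \cite{chenchen21} and by Sun and Zhang \cite{sunzhang24}. We use a three-annulus argument of the kind in Cheeger and Tian \cite{cheegertian94}, and constant mean curvature leaves as in Hamilton \cite{hamilton97} and \cite{yanzhu1}. The usual obstacle on a cylinder is the presence of zero modes, along which the cross-section could drift. We remove them by observing that the Lie derivative of a parallel form along the gradient of a harmonic function is both exact and coexact.

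In dimension $4$ the $L^2$-completion of the moduli space of Einstein metrics was described by Anderson \cite{anderson92}. For Calabi-Yau metrics, the relation between finite distance and non-collapsing is due to Wang \cite{wang97}, Tosatti \cite{tosatti15} and Takayama \cite{takayama15}, and convergence theorems like theorem \ref{pathcvgthm} are due to Tosatti \cite{tosatti09} and Rong and Zhang \cite{rongzhang11}. Those proofs use complex geometry. For $G_2$-manifolds, Langlais \cite{langlais1} bounds the length of a path in terms of its periods and gives examples of incomplete moduli spaces.

The results do not amount to an analogue of Yau's theorem. We do not decide when singularities actually form, or how to continue past them. The cross-section in theorem \ref{neckthm} has to be smooth. We also do not prove the converse of theorem \ref{pathcvgthm}, that every non-collapsed degeneration is at finite distance.

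Section \ref{backsec} collects background, and section \ref{statesec} contains the precise statements. Theorem \ref{neckthm} is proved in section \ref{necksec} and applied in section \ref{eacsec}. Sections \ref{pathsec} and \ref{periodsec} treat the compact case.

\section{Background material}
\label{backsec}

\subsection{Parallel forms}

Let $G \subset SO(n)$ be one of $SU(m)$ (with $n = 2m \geq 4$), $G_2$ and $Spin(7)$. Each is the stabiliser in $GL(\bbr^n)$ of a finite collection of exterior forms. A \emph{$G$-manifold} is a connected $n$-manifold with a collection $\Phi$ of differential forms that is point-wise equivalent to this model and parallel for the induced metric. The metric is then Ricci-flat \cite{joyce00}. For $G = G_2$ the collection is a single $3$-form $\varphi$.

An endomorphism $A$ of the tangent space acts on forms as a derivation, written $A \cdot \sigma$. Since the Lie algebra of $G$ contains no non-zero symmetric endomorphism,
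\begin{equation}
\label{injeq}
|A| \leq C\,|A \cdot \Phi| \quad \text{for symmetric } A .
\end{equation}
If $A$ is symmetric and trace-free then $*(A \cdot \sigma) = -A \cdot *\sigma$, as one checks in an eigenbasis.

\begin{lem}
\label{exactlem}
Let $\sigma$ be a parallel form and $b$ a harmonic function, and set $\beta = (\Hess b) \cdot \sigma$. Then $\beta = \lie_{\nabla b}\sigma$, and both $\beta$ and $*\beta$ are exact.
\end{lem}

\begin{proof}
For a parallel form $\sigma$ and any vector field $W$ we have $\lie_W \sigma = (\nabla W) \cdot \sigma$. Thus $\beta = d(\nabla b \lrcorner \sigma)$. As $\Hess b$ is symmetric and trace-free, $*\beta = -(\Hess b)\cdot *\sigma = -d(\nabla b \lrcorner {*\sigma})$.
\end{proof}

\subsection{Cylindrical ends}

Let $X^6$ be closed and connected. A Calabi-Yau structure $(\Omega,\omega)$ on $X$ defines a torsion-free $G_2$-structure $\varphi_\infty = \Omega + dt \wedge \omega$ on $X \times \bbr$. An \emph{EAC $G_2$-manifold} with limit $\varphi_\infty$ is a $G_2$-manifold $(M,\varphi)$ in which the complement of a compact set is identified with $X \times (0,\infty)$, so that all derivatives of $\varphi - \varphi_\infty$ are $O(e^{-\delta t})$ for some $\delta > 0$. A sequence $\varphi_i$ on $M$ converges to $\varphi$ in the \emph{EAC topology} if it converges smoothly on compact sets, the limits converge smoothly, and for some $\delta > 0$ the forms $e^{\delta t}(\varphi_i - \varphi_{i,\infty})$ converge uniformly on the end with all derivatives.

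We write $\mathcal{M}_+$ for the moduli space of EAC $G_2$-structures on $M$, and $\mathcal{N}$ for that of Calabi-Yau structures on $X$, both taken modulo isotopy. The boundary map is $B : \mathcal{M}_+ \to \mathcal{N}$. See \cite[Section 3]{nordstrom08}. We will use that an isometry between EAC manifolds is exponentially asymptotic to a map $(x,t) \mapsto (\Xi(x), t+a)$ \cite[Proposition 6.22]{nordstrom08}.

\subsection{Limits of Ricci-flat manifolds}

We need the following results of Anderson \cite{anderson90}, Colding \cite{colding97}, Cheeger and Colding \cite{cc96,cc97} and Cheeger and Naber \cite{cn15}. Let $\omega_n$ be the volume of the Euclidean unit ball and put
\[ \theta(x,\rho) = \frac{\Vol B(x,\rho)}{\omega_n \rho^n} . \]

\begin{thm}
\label{limitthm}
Let $(M_i,x_i)$ be complete Ricci-flat $n$-manifolds converging in the pointed Gromov-Hausdorff sense to $Z$.
\begin{enumerate}
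\item If $Z$ contains a line then it splits isometrically as $Z' \times \bbr$.
\item Suppose $\Vol B(x_i,1) \geq v > 0$. Then volumes of balls converge. The \emph{regular set}, where the tangent cones are Euclidean, is an open Ricci-flat manifold on which the convergence is smooth, and $Z$ is its metric completion. Its complement, the \emph{singular set}, has Hausdorff dimension at most $n-4$.
\item If $Z$ is a smooth Riemannian $n$-manifold then the convergence is smooth.
\end{enumerate}
\end{thm}

\begin{thm}
\label{epsthm}
There are $\eta, \kappa > 0$, depending only on $n$, with the following properties for complete Ricci-flat $n$-manifolds.
\begin{enumerate}
\item If $\theta(x,\rho) \geq 1 - 4\eta$ then on $B(x,2\kappa\rho)$ the curvature, its derivatives and the injectivity radius are bounded in terms of $\rho$.
\item Among closed manifolds of volume $1$ and diameter at most $D$, the volume of the set $\{x : \theta(x,\rho) \leq 1 - \eta\}$ tends to $0$ uniformly as $\rho \to 0$.
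\end{enumerate}
\end{thm}

If the $M_i$ in theorem \ref{limitthm}(2) are $G$-manifolds, then along a subsequence their parallel forms converge on the regular set. We call such a limit a \emph{$G$-space}, and say it is \emph{singular} if its singular set is non-empty.

\section{Statement of results}
\label{statesec}

Fix a closed connected Riemannian manifold $X^{n-1}$. For a point $x$ of a proper metric space $M$, let $c(x)$ be the infimum over $q \in X \times \bbr$ of the pointed Gromov-Hausdorff distance from $(M,x)$ to $(X \times \bbr, q)$. This is continuous in the pointed space, and $c(x)$ is small when a large ball about $x$ is close to a ball in the cylinder.

\begin{thm}
\label{neckthm}
There are positive constants $\epsilon, \delta, R$ and $C_k$, depending only on $X$, with the following property. Let $(M,\Phi)$ be a complete $G$-manifold containing a point $p$ with $c(p) \leq \epsilon$. Then one of the following holds.
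\begin{enumerate}
\item $M$ is isometric to a product $Y \times \bbr$ with $Y$ closed, or to a quotient of one by an infinite cyclic group.
\item $M$ is the union of a compact domain of diameter at most $R$ and the image of an embedding $\Psi : X \times [0,\infty) \to M$, and
\[ |\nabla^k(\Psi^*\Phi - \Phi_0)| \leq C_k e^{-\delta t} \]
for a translation-invariant torsion-free structure $\Phi_0$ whose metric is a product.
\item $M$ is the union of two compact domains of diameter at most $R$ and the image of an embedding $\Psi : X \times [-T,T] \to M$, and
\[ |\nabla^k(\Psi^*\Phi - \Phi_0)| \leq C_k e^{-\delta (T - |t|)} \]
for a translation-invariant structure $\Phi_0$ whose metric is within $C_0e^{-\delta T}$ of a product.
\end{enumerate}
In cases \textup{(2)} and \textup{(3)} every unit ball in $M$ has volume at least $1/R$. The structures $\Phi_0$ that occur form a precompact set in $C^\infty$, modulo diffeomorphisms of $X$.
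\end{thm}

The norms are those of the metric of $\Phi_0$. Note that linear volume growth in the non-compact case is a conclusion of the theorem. In the compact case we obtain

\begin{cor}
\label{gluecor}
Let $M_i$ be compact $G$-manifolds with finite fundamental group and $\diam M_i \to \infty$, each containing a point with $c \leq \epsilon$. Based in the two caps, a subsequence converges to two $G$-spaces $Z_\pm$. These have compact singular sets, and their ends are exponentially asymptotic to the two ends of a single cylinder. If the curvature of $M_i$ is uniformly bounded then $Z_\pm$ are smooth, and for large $i$ the manifold $M_i$ is diffeomorphic to the result of gluing them along the cylinder.
\end{cor}

For EAC $G_2$-manifolds the hypothesis of theorem \ref{neckthm} holds automatically.

\begin{thm}
\label{eacthm}
Let $\mathcal{K}$ be a $C^\infty$-compact set of Calabi-Yau structures on a closed connected manifold $X^6$. Every EAC $G_2$-manifold with limit in $\mathcal{K}$ has the form in theorem \textup{\ref{neckthm}(2)}, with $\Phi_0$ equal to its limit and with constants depending only on $\mathcal{K}$. Any sequence $(M_i,\varphi_i)$ of such manifolds has a subsequence whose limits converge to some $\varphi_\infty \in \mathcal{K}$, and for which one of the following holds.
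\begin{enumerate}
\item The curvature is uniformly bounded. There are an EAC $G_2$-manifold $(M,\varphi)$ with limit $\varphi_\infty$, and diffeomorphisms $f_i : M \to M_i$ exponentially asymptotic to translations, such that $f_i^*\varphi_i \to \varphi$ in the EAC topology.
\item The maximum of the curvature tends to infinity. The sequence converges to a singular $G_2$-space with compact singular set and with one end, which is EAC with limit $\varphi_\infty$.
\end{enumerate}
\end{thm}

So, modulo diffeomorphisms, $B$ is proper on each set of bounded curvature. For its image we get

\begin{cor}
\label{imagecor}
Let $M^7$ have one cylindrical end. Any point in the closure of $B(\mathcal{M}_+)$ either lies in $B(\mathcal{M}_+)$, or is the asymptotic limit of a singular $G_2$-space that is a non-collapsed limit of EAC $G_2$-structures on $M$.
\end{cor}

We turn to compact manifolds. The \emph{length} of a path of unit volume metrics is $\int \norm{\dot g_t}_{L^2(g_t)}dt$.

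\begin{thm}
\label{pathcvgthm}
Let $g_t$, $t \in [0,1)$, be a smooth path of unit volume Ricci-flat metrics of finite length on a closed connected manifold $M^n$. After pulling back by an isotopy, there is an open set $U \subseteq M$ of full measure on which $g_t$ converges in $C^\infty_{loc}$ to a metric $g_1$. The metric completion of $(U,g_1)$ is compact, it is the Gromov-Hausdorff limit of $(M,g_t)$ as $t \to 1$, and its regular set is exactly $U$. In particular the limit is singular unless $U = M$.
\end{thm}

Now let $M^7$ be closed and connected with $b^1(M) = 0$, and let $\mathcal{M}$ be the moduli space of torsion-free $G_2$-structures on $M$ modulo isotopy. Choose an inner product on $H^3(M)$. Together with Poincar\'e duality it identifies $H^4(M)$ with $H^3(M)$. Define the \emph{mixed period map}
\[ P : \mathcal{M} \to H^3(M), \quad \varphi \mapsto [\varphi] - \frac{[*_\varphi\varphi]}{\Vol(\varphi)} . \]

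\begin{thm}
\label{periodthm}
$P$ is a local diffeomorphism. Let $z : [0,1] \to H^3(M)$ be a smooth path with $z(0) = P(\varphi_0)$. Then either $z$ lifts to a path in $\mathcal{M}$ starting at $\varphi_0$, or there is $T \leq 1$ such that it lifts over $[0,T)$ to a family $\varphi_t$ converging to a compact singular $G_2$-space as $t \to T$. In the second case $\varphi_t$ can be chosen to converge smoothly on an open subset of $M$ of full measure, which is the regular set of the limit.

If the second case never occurs on a given component of $\mathcal{M}$, then $P$ maps that component diffeomorphically onto $H^3(M)$, and $\varphi \mapsto [\varphi]$ maps it diffeomorphically onto a convex open cone.
\end{thm}

\section{The structure of necks}
\label{necksec}

In this section $M$ is a complete $G$-manifold, and constants depend only on $X$. The positive constant $\delta$ may decrease from one estimate to the next. By theorem \ref{limitthm}(3), if $c(x_i) \to 0$ then a subsequence of $(M_i,x_i)$ converges smoothly to $X \times \bbr$. So near a point where $c$ is small there is a chart, defined on a long piece of $X \times \bbr$, in which the metric is close to the product metric.

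\subsection{The leaves}

\begin{lem}
\label{leaflem}
If $\epsilon_0$ is small enough then each $x \in M$ with $c(x) < \epsilon_0$ lies on a canonical closed hypersurface $\Sigma_x \cong X$ of constant mean curvature. These \emph{leaves} are two-sided, have bounded diameter and bounded geometry, and foliate an open subset of $M$. If $c(x_i) \to 0$ then the foliation near $x_i$ converges smoothly to the foliation of $X \times \bbr$ by slices.
\end{lem}

\begin{proof}
Fix $q \in X$ and consider, for a function $u$ on $X$ and $H \in \bbr$, the map
\[ (u,H) \mapsto \big(\text{mean curvature of the graph of } u \text{ minus } H,\; u(q)\big) . \]
For the product metric its linearisation at a constant $u$ is $(v,a) \mapsto (\pm\triangle v - a, v(q))$, an isomorphism $C^{2,\alpha} \times \bbr \to C^{0,\alpha} \times \bbr$. By the implicit function theorem, for any nearby metric there is a unique almost horizontal graph of constant mean curvature through each point $(q,t)$ in a long interval. It depends smoothly on $t$, with $\partial u/\partial t$ close to $1$, so these graphs form a foliation. Two overlapping charts differ by a map close to an isometry of $X \times \bbr$, and such an isometry preserves the slices because $X$ is compact. By uniqueness the foliation does not depend on the chart.
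\end{proof}

A \emph{neck} is a closed subset $N \subseteq M$ on which $c < \epsilon_0$, and which is a union of leaves parametrised by a compact interval or a closed half-line. We only consider necks that are long compared with the constants below.

\subsection{Exponential decay}

\begin{lem}
\label{halflem}
If $\epsilon_0$ is small enough there is $L > 0$ with the following property. If $c(x) < \epsilon_0$ and $\beta$ is a form on $B(x,L)$ such that $\beta$ and $*\beta$ are exact, then
\[ |\beta(x)| \leq \tfrac12 \sup_{B(x,L)} |\beta| . \]
\end{lem}

\begin{proof}
Otherwise there are counterexamples with $c(x_i) \to 0$, $L_i \to \infty$, $\sup|\beta_i| = 1$ and $|\beta_i(x_i)| \geq \frac12$. The $\beta_i$ are closed and coclosed, so by elliptic estimates a subsequence converges to a non-zero bounded harmonic form $\beta$ on $X \times \bbr$. Expand its components in eigenforms of $X$. The coefficient of an eigenform with eigenvalue $\lambda$ is a bounded solution of $f'' = \lambda f$, so it vanishes if $\lambda > 0$ and is constant if $\lambda = 0$. Hence $\beta = \sigma + dt \wedge \tau$ with $\sigma$ and $\tau$ harmonic on $X$.

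The restrictions of $\beta$ and $*\beta$ to a slice are $\sigma$ and $\pm{*_X\tau}$. They have zero periods, being limits of exact forms. So $\sigma = \tau = 0$, a contradiction.
\end{proof}

Let $N$ be a compact neck with boundary leaves $\Sigma_\pm$, and let $\nu$ be the unit normal to the leaves pointing towards $\Sigma_+$. Let $b$ be a harmonic function on $N$ taking constant values $a_- < a_+$ on $\Sigma_\pm$, scaled so that the flux of $\nabla b$ through each leaf is $\Vol(X)$.

\begin{prop}
\label{decayprop}
If $\epsilon_0$ is small enough then there are constants $A$, $L_1$, $\delta$ and $C_k$, independent of the length of $N$, such that
\begin{enumerate}
\item $|\nabla b| \leq A$ on $N$,
\item $|\nabla^k \Hess b|(x) \leq C_k e^{-\delta\, d(x,\partial N)}$ when $d(x,\partial N) \geq 1$,
\item $|\nabla b - \nu|(x) \leq \frac{1}{10}$ when $d(x,\partial N) \geq L_1$.
\end{enumerate}
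\end{prop}

\begin{proof}
(1) The function $u = b - a_-$ is non-negative and vanishes on $\Sigma_-$. Take a collar of $\Sigma_-$ of about unit width, bounded by another leaf, and a point $q$ on that leaf. By the Harnack inequality $u$ is comparable to $u(q)$ on the whole of that leaf. The maximum principle with boundary Schauder estimates, and the Hopf lemma, then give
\[ \sup_{\Sigma_-}|\nabla b| \leq C u(q) \leq C' \inf_{\Sigma_-}|\nabla b| . \]
The right hand side is bounded by the normalisation of the flux. The same argument applies to $a_+ - b$ at $\Sigma_+$. Since $M$ is Ricci-flat, $|\nabla b|^2$ is subharmonic, and (1) follows.

(2) Let $\beta$ be a component of $(\Hess b)\cdot\Phi$, and let $S(r)$ be the supremum of $|\beta|$ over the points of $N$ at distance at least $r$ from $\partial N$. By (1) and interior estimates $S(\frac12) \leq C$. Lemmas \ref{exactlem} and \ref{halflem} give $S(r+L) \leq \frac12 S(r)$. With (\ref{injeq}) this proves (2) for $k = 0$. The higher derivatives follow from interior estimates for the harmonic form $\beta$.

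(3) The constant $A$ is uniform for all small $\epsilon_0$. If (3) failed for $\epsilon_0 \to 0$ and $L_1 \to \infty$, then after subtracting constants the functions $b$ would subconverge to a harmonic function with bounded gradient on $X \times \bbr$. Such a function is affine in $t$, and its slope is $1$ because of the flux. This is a contradiction.
\end{proof}

If $N$ is half-infinite with boundary $\Sigma_-$, apply the proposition to an exhaustion by compact necks, with $a_- = 0$. A subsequence of the functions converges, and the limit $b$ satisfies the same three estimates. We set $a_+ = \infty$ in this case. From now on $\epsilon_0$ is fixed.

\begin{rmk}
The parallel forms are essential here. The Kasner metric $dt^2 + \sum t^{2p_j}dx_j^2$, with $\sum p_j = \sum p_j^2 = 1$, is Ricci-flat. For large $t_0$ and a suitable lattice in the $x$-directions, it is close to a fixed flat cylinder along a neck about $t = t_0$ whose length is proportional to $t_0$. But $\Hess b$ is of order $1/t_0$ in the middle of that neck.
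\end{rmk}

\begin{prop}
\label{gaugeprop}
Let $N$ be a neck. There is an embedding $\Psi$ of $X \times [-T,T]$ into $N$ if $N$ is compact, or of $X \times [0,\infty)$ if it is not, with the following properties.
\begin{enumerate}
\item $\Psi^*\Phi$ satisfies the estimates in case \textup{(3)}, respectively \textup{(2)}, of theorem \textup{\ref{neckthm}}, and $\Phi_0$ has bounded geometry.
\item The rest of $N$ lies within a bounded distance of $\partial N$. The distance from $\Psi(x,t)$ to $\partial N$ is comparable to $1 + T - |t|$, respectively $1 + t$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N^\circ = \{a_- + AL_1 \leq b \leq a_+ - AL_1\}$. By proposition \ref{decayprop}(1),
\[ d(x,\partial N) \geq A^{-1}\min\{b(x) - a_-,\, a_+ - b(x)\}, \]
so proposition \ref{decayprop}(3) holds on $N^\circ$. Conversely, following $\pm\nabla b$ from a point $x$ with $d(x,\partial N) \geq L_1$ shows that
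\[ \min\{b(x) - a_-,\, a_+ - b(x)\} \geq \tfrac{9}{10}\big(d(x,\partial N) - L_1\big) . \]
Each integral curve of $\nu$ meets each level set of $b$ in $N^\circ$ exactly once, since it can only cross upwards. So these level sets are diffeomorphic to $X$. They have bounded diameter and bounded geometry by proposition \ref{decayprop}.

The flow of $W = \nabla b/|\nabla b|^2$ identifies $N^\circ$ with the product of a level set and an interval. This defines $\Psi$, with $t$ equal to $b$ plus a constant, and (2) follows from the two inequalities above. For a component $\sigma$ of $\Phi$,
\[ \lie_W \sigma = |\nabla b|^{-2}(\Hess b)\cdot\sigma + d\big(|\nabla b|^{-2}\big) \wedge (\nabla b \lrcorner \sigma) . \]
Hence $\partial_t\Psi^*\Phi = \Psi^*\lie_W\Phi$ and all its covariant derivatives are $O(e^{-\delta(T-|t|)})$, respectively $O(e^{-\delta t})$. These bounds are integrable in $t$, uniformly in $T$.

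In the compact case let $\Phi_0$ be the translation-invariant structure that agrees with $\Psi^*\Phi$ along $t = 0$. Integrating from $t = 0$, and using Gr\"onwall's inequality inductively in $k$ to compare the metrics and connections, gives the required estimate. In the non-compact case the same argument shows that the translates of $\Psi^*\Phi$ converge exponentially to a translation-invariant $\Phi_0$, which is therefore torsion-free.

The metric has the form $g_t + |\nabla b|^{-2}dt^2$. By the decay of $\Hess b$, the function $|\nabla b|$ is constant up to $O(e^{-\delta T})$ along $t = 0$, respectively tends to a constant as $t \to \infty$. This constant is within $\frac{1}{10}$ of $1$, and we rescale $t$ to make it $1$.
\end{proof}

\subsection{Proof of theorem \ref{neckthm}}

Choose $0 < \epsilon_1 < \epsilon_0$ such that $c < \epsilon_0$ on the whole of $\Sigma_x$ whenever $c(x) \leq \epsilon_1$. Suppose $c(p) \leq \epsilon < \epsilon_1$. Let $N$ be the connected component containing $p$ of
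\[ \bigcup \{\Sigma_x : c(x) \leq \epsilon_1\} . \]
It is closed, because the leaves have bounded diameter. A leaf containing a point with $c < \epsilon_1$ lies in the interior of this union, so
\begin{equation}
\label{bdryeq}
c \geq \epsilon_1 \quad \text{on } \partial N .
\end{equation}
If $c(p_i) \to 0$ then $c \to 0$ uniformly on balls of any fixed radius about $p_i$. Hence $d(p,\partial N)$ is as large as we like when $\epsilon$ is small.

Suppose $\Sigma_p$ does not separate $M$. Then it defines an infinite cyclic cover with at least two ends. By the Cheeger-Gromoll splitting theorem \cite{cg71} the cover is a product $Y \times \bbr$ with $Y$ closed, and we are in case (1). So assume that $\Sigma_p$, and hence every leaf in $N$, separates $M$. The leaves of $N$ are then parametrised by an interval. If $\partial N$ is empty then $M = N$ has two ends, and we are again in case (1). Otherwise $N$ is a neck and proposition \ref{gaugeprop} applies.

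Each boundary leaf $\Sigma$ of $N$ bounds a closed domain $K$ on the side away from $N$, which we call its \emph{cap}.

\begin{lem}
\label{caplem}
If $\epsilon$ is small enough then the caps have bounded diameter.
\end{lem}

\begin{proof}
Otherwise there are $M_i$ and $p_i$ with $c(p_i) \to 0$, boundary leaves $\Sigma_i$, and points $q_i$ in the corresponding caps with $d(q_i,\Sigma_i) \to \infty$. A minimising geodesic $\gamma_i$ from $q_i$ to $p_i$ meets $\Sigma_i$. Parametrise it by arc length so that $x_i = \gamma_i(0)$ is its last point on $\Sigma_i$. Both endpoints tend to infinite distance from $x_i$. So a subsequence of $(M_i,x_i)$ converges to a space $Z$ containing a line $\gamma = \lim\gamma_i$. By theorem \ref{limitthm}(1), translation along $\gamma$ is an isometry of $Z$, and so $c(\gamma(s))$ is independent of $s$.

Let $\Phi_{0,i}$ be the translation-invariant structure given by proposition \ref{gaugeprop}. As $d(p_i,\partial N_i) \to \infty$, the pointed distance from $(M_i,p_i)$ to the cylinder with the metric of $\Phi_{0,i}$ tends to $0$. Since also $c(p_i) \to 0$, these cylinders converge to $X \times \bbr$. Their cross-sections have bounded diameter, so this holds for any choice of base points.

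For fixed $s > 0$ and large $i$, the point $\gamma_i(s)$ lies in $N_i$ at distance at least $s - C$ from $\partial N_i$. Proposition \ref{gaugeprop} compares a large ball about it with the same cylinder. Therefore
\[ c(\gamma(s)) = \lim_{i} c(\gamma_i(s)) \to 0 \quad \text{as } s \to \infty . \]
It follows that $c(\gamma(0)) = 0$, i.e. $c(x_i) \to 0$. This contradicts (\ref{bdryeq}).
\end{proof}

Adding the bounded pieces in proposition \ref{gaugeprop}(2) to the caps gives case (2) of the theorem if $N$ is half-infinite, and case (3) if it is compact. Every point of $M$ is within a bounded distance of $N$, where the geometry is bounded. So the Bishop-Gromov inequality gives the lower bound for the volume of unit balls. The $\Phi_0$ have bounded geometry and cross-sections of bounded diameter, so they are precompact by Cheeger-Gromov compactness. This proves theorem \ref{neckthm}.

\section{Compactness for EAC manifolds}
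\label{eacsec}

\begin{proof}[Proof of theorem \ref{eacthm}]
Cover $\mathcal{K}$ by finitely many neighbourhoods, each so small that the cylinder over any of its members has $c \leq \epsilon/2$ with respect to one fixed model metric on $X$. Here $\epsilon$ is the constant of theorem \ref{neckthm} for that model. An EAC manifold with limit in $\mathcal{K}$ then has $c \leq \epsilon$ at all distant points, for one of these models. It has exactly one end, so case (2) of theorem \ref{neckthm} holds with uniform constants.

The embedding $\Psi$ gives a second EAC coordinate system for the same metric. It therefore differs from the original one by a map exponentially asymptotic to $(x,t) \mapsto (\Xi(x), t+a)$. After reparametrising $X$ by $\Xi^{-1}$, the structure $\Phi_0$ is the given limit.

Now take a sequence $(M_i,\varphi_i)$ whose limits converge to $\varphi_\infty$, with embeddings $\Psi_i$ and base points in $\Psi_i(X \times \{0\})$. It is non-collapsed, so a subsequence converges to a $G_2$-space $Z$. By the uniform estimates we may assume that $\Psi_i^*\varphi_i$ converges smoothly on compact sets, and hence in the EAC topology for any rate less than $\delta$. The $\Psi_i$ subconverge to an embedding $\Psi$ of $X \times [0,\infty)$ in $Z$, whose image has bounded complement and is EAC with limit $\varphi_\infty$. So the singular set of $Z$ is compact.

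If the singular set is non-empty then the curvature tends to infinity, and we are in case (2). Otherwise the convergence is smooth and the curvature is bounded. Let $F_i$ be embeddings of an exhaustion of $Z$ into $M_i$ realising the convergence. On $\Psi(X \times [1,2])$ the maps $F_i$ and $\Psi_i \circ \Psi^{-1}$ differ by an amount tending to $0$ in $C^\infty$. Interpolating between them there gives a proper local diffeomorphism $f_i : Z \to M_i$ that equals $\Psi_i \circ \Psi^{-1}$ far along the end. It has degree one, so it is a diffeomorphism, and it has the properties in (1).
\end{proof}

\begin{proof}[Proof of corollary \ref{imagecor}]
A convergent sequence in $\mathcal{N}$ can be represented by a convergent sequence of Calabi-Yau structures, using the pre-moduli spaces of \cite[Section 4]{nordstrom08}. Isotopies of $X$ extend over $M$. So a point in the closure of the image is represented by $\varphi_\infty = \lim\varphi_{i,\infty}$ for some EAC $G_2$-structures $\varphi_i$ on $M$. Apply theorem \ref{eacthm}. In case (1), pushing $\varphi$ forward by any one $f_i$ gives an EAC $G_2$-structure on $M$ with limit $\varphi_\infty$. Case (2) is the other alternative.
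\end{proof}

\begin{proof}[Proof of corollary \ref{gluecor}]
Only case (3) of theorem \ref{neckthm} is possible, and $T_i \to \infty$. After reparametrising $X$, a subsequence of the $\Phi_{0,i}$ converges to some $\Phi_0$. The estimate at $t = 0$ shows that $\Phi_0$ is torsion-free, and its metric is a product. Now argue as in the proof of theorem \ref{eacthm}, using the embeddings $\Psi_i(x, \pm(T_i - t))$ at the two caps. In the smooth case the resulting diffeomorphisms agree with these embeddings away from the caps, so they fit together at $t = T_i$.
\end{proof}

\section{Paths of finite length}
\label{pathsec}

We now prove theorem \ref{pathcvgthm}. Write $\dot g_t = h_t + \lie_{W_t}g_t$ with $h_t$ divergence-free. The field $W_t$ can be chosen smoothly in $t$, because the Killing fields of a closed Ricci-flat manifold form a space of constant dimension $b^1(M)$. Pulling back by an isotopy we may assume $\dot g_t = h_t$, and this does not increase the length. By \cite[Theorem 12.30]{besse87}, $h_t$ is then trace-free and lies in the kernel of the Lichnerowicz Laplacian. Only these two properties are used below.

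In particular the volume measure $\mu$ is independent of $t$. Put
\[ \ell(s) = \int_s^1 \norm{h_t}_{L^2}\,dt , \]
which tends to $0$ as $s \to 1$. A subscript $t$ indicates that a distance, ball or volume ratio is that of $g_t$.

\subsection{The distance functions}

The function $d_t(x,y)$ is locally Lipschitz in $t$. If $y$ is not in the cut locus of $x$ then $|\partial_t d_t(x,y)| \leq \frac12\int_{\gamma}|h_t|$, where $\gamma$ is the minimising geodesic from $x$ to $y$. Set
\[ w_t(x) = \int_M |\partial_t d_t(x,y)|\,d\mu(y), \qquad D_t = \diam(M,g_t) . \]

\begin{lem}
\label{wlem}
\begin{gather}
\label{rieszeq}
w_t(x) \leq D_t^n \int_M |h_t(z)|\, d_t(x,z)^{1-n}\,d\mu(z) , \\
\label{segeq}
\int_M w_t \,d\mu \leq 2^{n-1}D_t \norm{h_t}_{L^1} .
\end{gather}
\end{lem}

\begin{proof}
Let $J(r,v)$ be the volume density in polar coordinates about $x$. Before the cut locus $J(r,v) \leq (r/s)^{n-1}J(s,v)$ for $s \leq r$. Exchanging the integrations in $r$ and $s$ gives (\ref{rieszeq}).

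The second estimate is the segment inequality of \cite{cc96}. Parametrise $\gamma$ by $[0,1]$. For fixed $x$ and $s \geq \frac12$, the map $y \mapsto \gamma(s)$ is injective off the cut locus and has Jacobian at least $2^{-n}$. For $s \leq \frac12$ exchange the roles of $x$ and $y$.
\end{proof}

Let $m(t)$ be the mean of $d_t$ over $M \times M$. Take two points at distance $D_t$. By Bishop-Gromov the balls of radius $D_t/4$ about them each have volume at least $4^{-n}$, so $m(t) \geq 16^{-n}D_t$. Then (\ref{segeq}) gives $|\dot m| \leq 32^n m \norm{h_t}_{L^2}$. Thus $m$ is bounded, and there is $D \geq 1$ with $D_t \leq D$ for all $t$. Hence
\begin{equation}
\label{volumeeq}
\mu(B_t(x,r)) \geq (r/D)^n \quad \text{for } r \leq D .
\end{equation}

\begin{lem}
\label{distlem}
Suppose that $\norm{d_s(x,\cdot) - d_t(x,\cdot)}_{L^1} \leq w \leq 1$, and that the same holds for $x'$. Then $|d_s(x,x') - d_t(x,x')| \leq Cw^{1/(n+1)}$, where $C$ depends only on $n$ and $D$.
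\end{lem}

\begin{proof}
Average the inequality $d_t(x,x') \leq d_t(x,y) + d_t(x',y)$ over $y \in B_s(x,r)$. By (\ref{volumeeq}),
\[ d_t(x,x') \leq d_s(x,x') + 2r + 2w(D/r)^n . \]
Take $r = w^{1/(n+1)}$, and then exchange $s$ and $t$.
\end{proof}

\subsection{Regular points stay regular}

Let $\eta$ and $\kappa$ be as in theorem \ref{epsthm}. If $\theta_t(x,\rho) \geq 1 - 4\eta$, then elliptic estimates for $h_t$ give
\begin{equation}
\label{elleq}
|\nabla^k h_t| \leq C_k(\rho)\norm{h_t}_{L^2} \quad \text{on } B_t(x,\kappa\rho) .
\end{equation}
Splitting the integral in (\ref{rieszeq}) over this ball and its complement, we get
\begin{equation}
\label{wboundeq}
w_t(x) \leq C(\rho)\norm{h_t}_{L^2} .
\end{equation}

\begin{lem}
\label{stablelem}
For each $\rho \in (0,1]$ there is $s(\rho) < 1$ such that, if $s,t \geq s(\rho)$ and $\theta_s(x,\rho) \geq 1 - 2\eta$, then $\theta_t(x,\rho) \geq \theta_s(x,\rho) - \eta$.
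\end{lem}

\begin{proof}
Suppose first that $\theta_\tau(x,\rho) \geq 1 - 4\eta$ for all $\tau$ between $s$ and $t$. By (\ref{wboundeq}),
\[ w := \norm{d_s(x,\cdot) - d_t(x,\cdot)}_{L^1} \leq C(\rho)\,\ell(s(\rho)) . \]
Put $\sigma = \eta\rho/2n$. By Chebyshev's inequality and Bishop-Gromov,
\[ \mu(B_t(x,\rho)) \geq \mu(B_s(x,\rho-\sigma)) - \frac{w}{\sigma} \geq \Big(1 - \frac{\eta}{2}\Big)\mu(B_s(x,\rho)) - \frac{w}{\sigma} . \]
For $s(\rho)$ close enough to $1$ this gives $\theta_t(x,\rho) \geq \theta_s(x,\rho) - \eta \geq 1 - 3\eta$. As $\theta_\tau(x,\rho)$ is continuous in $\tau$, it can therefore never reach $1 - 4\eta$. So the initial assumption always holds.
\end{proof}

\subsection{Proof of theorem \ref{pathcvgthm}}

Define
\[ U = \{ x \in M : \theta_s(x,\rho) > 1 - 2\eta \text{ for some } \rho \in (0,1] \text{ and } s \geq s(\rho) \} . \]
This set is open, and it has full measure by theorem \ref{epsthm}(2). By lemma \ref{stablelem}, the estimates (\ref{elleq}) and (\ref{wboundeq}) hold uniformly on each compact subset of $U$ for all $t$ close to $1$.

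Since $\norm{h_t}_{L^2}$ is integrable, (\ref{elleq}) implies that $g_t$ converges in $C^\infty_{loc}(U)$ to a metric $g_1$. By (\ref{wboundeq}) and lemma \ref{distlem}, $d_t$ converges to a pseudometric $d_1$ on $U$, uniformly on compact subsets of $U \times U$. Small $g_t$-balls about a point of $U$ stay in a fixed compact neighbourhood of it. So $d_1$ is a metric, and it agrees locally with the distance of $g_1$. Let $Z$ be the completion of $(U,d_1)$. Then $U$ is an open subset of $Z$.

Given $r > 0$, choose a compact $K \subset U$ with $\mu(M \setminus K) < (r/D)^n$. By (\ref{volumeeq}), $K$ is $r$-dense in $(M,d_t)$ for every $t$, and hence also in $Z$. As $d_t \to d_1$ uniformly on $K \times K$, the space $Z$ is compact and is the Gromov-Hausdorff limit of $(M,g_t)$.

Points of $U$ are regular in $Z$. Conversely, let $z \in Z$ be regular and choose $x_t \in M$ converging to $z$. By volume convergence there is $\rho$ with $\theta_t(x_t,\rho) \geq 1 - \eta/2$ for all $t$ close to $1$. Lemma \ref{stablelem}, applied backwards in time, shows that $x_t$ lies in
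\[ \{ x : \theta_{s(\rho)}(x,\rho) \geq 1 - \tfrac32\eta \} , \]
which is a compact subset of $U$. Hence $z \in U$.

So $U$ is the regular set, and by theorem \ref{limitthm}(2) $Z$ is the metric completion of $(U,g_1)$. If $Z$ is not singular then $U$ is both compact and open in $M$, so $U = M$. This completes the proof.

\section{The mixed period map}
\label{periodsec}

We prove theorem \ref{periodthm}. The map $\varphi \mapsto x = [\varphi]$ is a local diffeomorphism $\mathcal{M} \to H^3(M)$ \cite[Theorem 10.4.4]{joyce00}, and we use $x$ as a coordinate. Let $V = \Vol(\varphi)$ and $F = -3\log V$. If $\alpha$ is the harmonic representative of $a \in H^3(M)$ then, because $b^1(M) = 0$,
\begin{equation}
\label{hessianeq}
DF(a) = -\frac{1}{V}\int_M \alpha \wedge *\varphi, \qquad D^2F(a,a) = \frac{1}{V}\norm{\alpha}^2_{L^2} .
\end{equation}
These formulas go back to Hitchin \cite{hitchin00}; see \cite[Section 2.3]{langlais2}. Thus $P = x + \nabla F$, which is Minty's parametrisation \cite{minty62} of the graph of $\nabla F$. Its derivative is $1 + H$, where $H$ is the positive-definite Hessian of $F$. So $P$ is a local diffeomorphism, and along any path
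\begin{equation}
\label{mintyeq}
|\dot P|^2 = |\dot x - H\dot x|^2 + 4\,D^2F(\dot x,\dot x) .
\end{equation}

Suppose that $z$ does not lift, and let $[0,T)$ be the maximal interval over which it does. Represent the lift by a smooth family $\varphi_t$. Its velocity differs from a harmonic form by a Lie derivative of $\varphi_t$, so after an isotopy we may assume that $\dot\varphi_t$ is harmonic. As $b^1(M) = 0$,
\[ \dot\varphi_t = a_t\varphi_t + A_t\cdot\varphi_t , \]
where $a_t$ is a constant and $A_t$ is symmetric and trace-free. The Laplacian commutes with parallel bundle maps, so $A_t$ lies in the kernel of the Lichnerowicz Laplacian.

Let $\hat\varphi_t$ be the rescaling of $\varphi_t$ to unit volume. It has velocity $A_t\cdot\hat\varphi_t$, its metric has velocity $h_t = 2A_t$, and $\frac{d}{dt}\log V = \frac73 a_t$. The two summands of $\dot\varphi_t$ are orthogonal. So (\ref{injeq}), (\ref{hessianeq}) and (\ref{mintyeq}) give
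\[ |a_t| + \norm{h_t}_{L^2} \leq C|\dot z(t)| , \]
with the norm taken in the unit volume metric. Hence $V$ converges to a positive limit as $t \to T$, and the unit volume metrics form a path of finite length.

The argument of section \ref{pathsec} applies to this path without any further isotopy. By (\ref{elleq}) the forms $\varphi_t$ converge smoothly on $U$ as well. If $U = M$ then the limit is a torsion-free $G_2$-structure on $M$, and the lift extends because $P$ is a local diffeomorphism. So $U \neq M$, and the limit is singular. This proves the first part of the theorem.

Now suppose that all smooth paths lift to a component $\mathcal{M}_0$, from any starting point. Then $P : \mathcal{M}_0 \to H^3(M)$ is a covering map, and hence a diffeomorphism. Join two distinct points of $\mathcal{M}_0$ by the lift of the straight segment between their images, and write $\Delta$ for the change in a quantity along it. By (\ref{mintyeq}),
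\[ |\Delta x - \Delta\nabla F| \leq \int |\dot x - H\dot x|\,dt < \int|\dot P|\,dt = |\Delta x + \Delta\nabla F| . \]
So $\langle \Delta x, \Delta\nabla F\rangle > 0$. In particular $x$ is injective on $\mathcal{M}_0$, and $\nabla F$ is a monotone map on the open cone $x(\mathcal{M}_0)$. As $x + \nabla F$ is surjective, this map is maximal monotone \cite{minty62}. The domain of a maximal monotone map lies between a convex set and its closure \cite[Theorem 12.41]{rw98}. An open set with this property is convex, which completes the proof of theorem \ref{periodthm}.

\begin{thebibliography}{99}

\bibitem{anderson90} M.~T. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990).

\bibitem{anderson92} M.~T. Anderson, \emph{The $L^2$ structure of moduli spaces of Einstein metrics on $4$-manifolds}, Geom. Funct. Anal. 2 (1992).

\bibitem{besse87} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

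\bibitem{cc96} J. Cheeger and T.~H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem{cc97} J. Cheeger and T.~H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below I, II}, J. Differential Geom. 46 (1997) and 54 (2000).

\bibitem{cg71} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971).

\bibitem{cn15} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension $4$ conjecture}, Ann. of Math. 182 (2015).

\bibitem{cheegertian94} J. Cheeger and G. Tian, \emph{On the cone structure at infinity of Ricci flat manifolds with Euclidean volume growth and quadratic curvature decay}, Invent. Math. 118 (1994).

\bibitem{chenchen21} G. Chen and X. Chen, \emph{Gravitational instantons with faster than quadratic curvature decay III}, Math. Ann. 380 (2021).

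\bibitem{colding97} T.~H. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. 145 (1997).

\bibitem{hamilton97} R.~S. Hamilton, \emph{Four-manifolds with positive isotropic curvature}, Comm. Anal. Geom. 5 (1997).

\bibitem{hhn15} M. Haskins, H.-J. Hein and J. Nordstr\"om, \emph{Asymptotically cylindrical Calabi-Yau manifolds}, J. Differential Geom. 101 (2015).

\bibitem{hitchin00} N. Hitchin, \emph{The geometry of three-forms in six and seven dimensions}, arXiv:math/0010054.

\bibitem{joyce00} D.~D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.

\bibitem{kovalev03} A. Kovalev, \emph{Twisted connected sums and special Riemannian holonomy}, J. Reine Angew. Math. 565 (2003).

\bibitem{langlais1} T. Langlais, \emph{On the incompleteness of $G_2$-moduli spaces along degenerating families of $G_2$-manifolds}, 2024.

\bibitem{langlais2} T. Langlais, \emph{Geometry and periods of $G_2$-moduli spaces}, arXiv:2410.09987.

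\bibitem{minty62} G.~J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. 29 (1962).

\bibitem{nordstrom08} J. Nordstr\"om, \emph{Deformations of asymptotically cylindrical $G_2$-manifolds}, Math. Proc. Cambridge Philos. Soc. 145 (2008).

\bibitem{nordstrom09} J. Nordstr\"om, \emph{Deformations of glued $G_2$-manifolds}, Comm. Anal. Geom. 17 (2009).

\bibitem{rw98} R.~T. Rockafellar and R.~J.-B. Wets, \emph{Variational analysis}, Springer, 1998.

\bibitem{rongzhang11} X. Rong and Y. Zhang, \emph{Continuity of extremal transitions and flops for Calabi-Yau manifolds}, J. Differential Geom. 89 (2011).

\bibitem{sunzhang24} S. Sun and R. Zhang, \emph{Collapsing geometry of hyperk\"ahler $4$-manifolds and applications}, Acta Math. 233 (2024).

\bibitem{takayama15} S. Takayama, \emph{On moderate degenerations of polarized Ricci-flat K\"ahler manifolds}, J. Math. Sci. Univ. Tokyo 22 (2015).

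\bibitem{tosatti09} V. Tosatti, \emph{Limits of Calabi-Yau metrics when the K\"ahler class degenerates}, J. Eur. Math. Soc. 11 (2009).

\bibitem{tosatti15} V. Tosatti, \emph{Families of Calabi-Yau manifolds and canonical singularities}, Int. Math. Res. Not. (2015).

\bibitem{wang97} C.-L. Wang, \emph{On the incompleteness of the Weil-Petersson metric along degenerations of Calabi-Yau manifolds}, Math. Res. Lett. 4 (1997).

\bibitem{yanzhu1} Z. Yan and X. Zhu, \emph{Uniqueness of the asymptotic limits for Ricci-flat manifolds with linear volume growth}, arXiv:2510.00420.

\bibitem{yanzhu2} Z. Yan and X. Zhu, \emph{Uniqueness of the asymptotic limits for Ricci-flat manifolds with linear volume growth II}, arXiv:2601.01623.

\end{thebibliography}

\end{document}
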